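\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,natbib}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{ex}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{The Limits of Dynamic Non-Bayesian Persuasion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
What can a sender achieve against a non-Bayesian receiver if he may run as many experiments as he likes? We prove two dichotomies. First, for a broad class of updating rules, either one experiment is always enough or no fixed number is. Unless the rule is divisible, no bounded horizon guarantees even a positive fraction of the gain from persuasion. Second, we characterize the receivers who can be led to any belief in any state. Under monotonicity and a smoothness condition near certainty, this depends on one index per state, computed by a static concavification. If the index is zero, manipulation is complete. If it is positive, the probability of misleading the receiver obeys a power-law bound at every horizon. Complete manipulation occurs under rules arbitrarily close to Bayes' rule.
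\end{abstract}

\section{Introduction}

A Bayesian receiver limits what any sender can achieve. Her posteriors must average to her prior, whether the evidence arrives at once or in many pieces \citep{kg}. A biased receiver who sees a single experiment imposes a similar limit, and the sender's value is again a concavification \citep{dz}. When she sees a sequence of experiments, however, each error becomes part of her next prior, and the sender can arrange for the errors to accumulate.

\citet{kob} and \citet{yy} compare one round of persuasion with two. They show that the second round is always irrelevant exactly when the updating rule is \textit{divisible} in the sense of \citet{cripps}. Most familiar biases are not divisible, and for them two questions remain. How many rounds must a model include? And does any limit on persuasion survive when the number of rounds is unrestricted? This paper answers both questions for broad classes of rules and any finite number of states.

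Theorem \ref{thm:horizon} shows that the number of rounds needed is one or infinity. If the rule is not divisible, then for every $n$ there is an environment in which round $n+1$ is strictly valuable. There are also environments in which $n$ rounds deliver an arbitrarily small share of the gain from persuasion. The result covers Grether's rule, linear underreaction, and more generally all regular rules that either respect conclusive evidence or move in the direction of the evidence.

Theorem \ref{thm:manip} describes the unrestricted horizon. Suppose the receiver is almost sure of the true state, and a signal with likelihood ratio $l$ against that state multiplies her odds against it by $\phi(l)$. Let $\kappa$ be the largest $\gamma\ge0$ for which the concavification of $\phi^\gamma$ at $1$ equals $1$. If $\kappa=0$, the sender can lead her from any prior to any belief with probability arbitrarily close to one. If $\kappa>0$, he cannot. For example, a prosecutor who faces a prior probability of guilt $p$ has value $1$ in the first case and value $p^{\min\{\kappa,1\}+o(1)}$ in the second. Thus a global dynamic question reduces to a static, one-dimensional calculation.

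The index need not reflect the size of the bias. Linear underreaction has the Bayesian index $\kappa=1$, however severe it is. By contrast, $\kappa=0$ for some smooth rules arbitrarily close to Bayes' rule, and for the rule that \citet{alt} fit to experimental data.

\textit{Related Literature}. Our model extends that of \citet{kob}. The case $n=1$ of the equivalence between statements 1 and 3 in Theorem \ref{thm:horizon} is due, under somewhat different assumptions, to him and to \citet{yy}. Those results compare two-round outcomes with one-round outcomes, in which the Bayesian posterior determines the receiver's belief. For $n\ge2$ neither side of the comparison has this property, and we use a topological argument instead. Kobayashi also observes that base-rate neglect lets the prosecutor approach certain conviction over a long horizon. That effect relies on beliefs moving without information, which cannot happen under the rules in Theorem \ref{thm:manip}.

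\citet{ad} introduce the protocol we use, in which the sender chooses when to stop. They show that sequential persuasion is valuable in several standard environments. They also show that the sender's power can remain limited at all horizons, in contrast with the full manipulation that \citet{lmr} obtain under correlation neglect. Theorem \ref{thm:manip} shows that both outcomes occur among systematic distortions and locates the boundary between them.

Conditional on the state, the sender faces a gambling problem in the sense of \citet{ds}, and we use their method of bounding a value by superharmonic functions. The index $\kappa$ is a version of the Lundberg exponent of ruin theory, taken in the worst case over experiments. The use of powers of posterior odds as supermartingales is due, in misspecified learning, to \citet{fii}, who also show that learning can be fragile to small misspecification. Here the estimates must hold uniformly over all experiments, and we prove a converse that includes the critical case of zero drift. Whether Bayesians can be led to a foregone conclusion is studied by \citet{kss}.

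\section{Framework}

\subsection{Environment}

Fix a finite state space $\Theta$ with $|\Theta|\ge2$. Let $\Delta$ be the set of beliefs and $X\subset\Delta$ the set of full-support beliefs. Products and powers of vectors are taken coordinatewise, and $\one$ is the vector of ones.

An \textbf{environment} consists of a common prior $p\in X$, a compact metric action set $A$, and continuous utilities $u,v:A\times\Theta\to\R$ for the receiver and the sender. At belief $x$ the receiver takes a fixed best response $\hat a(x)$, so the sender obtains $w(x,\theta):=v(\hat a(x),\theta)$. We identify the environment with $(p,w)$ and call it \textbf{continuous} if $w$ is. Every continuous $w$ arises from some environment: take $A=\Delta$, let $u$ be the quadratic scoring rule, and let $v=w$.

\subsection{Updating rules}

A \textbf{signal} is a vector $L\in\R^\Theta_+$ of likelihoods. An \textbf{experiment} is a finite family of signals that sum to $\one$. It is \textbf{inconclusive} if all its signals are strictly positive.

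The receiver uses a systematic distortion $D$, as in \citet{dz}. If she holds belief $x\in\Delta$ and sees a signal $L$ with $\langle x,L\rangle>0$, her new belief is
\[
G(x,L):=D_x\left(\frac{xL}{\langle x,L\rangle}\right).
\]
Rescaling $L$ does not change $G(x,L)$.

\begin{dfn}
The rule $D$ is \textbf{regular} if (i) $G(x,L)_\theta>0$ whenever $x_\theta L_\theta>0$; (ii) $G$ is continuous on $\{(x,L):\langle x,L\rangle>0\}$; and (iii) $D_x$ is one-to-one for every $x\in X$.
\end{dfn}

These are the conditions of \citet{kob}, except that we also impose the first two at partial-support beliefs, which the receiver may hold in later rounds.

\begin{dfn}
The rule $D$ is \textbf{support-preserving} if $G(x,L)$ always has the same support as $xL$. It is \textbf{monotone} if $L_i\ge L_j$ implies $G(x,L)_i\,x_j\ge G(x,L)_j\,x_i$.
\end{dfn}

A support-preserving receiver rules out the same states as a Bayesian. A monotone receiver never moves the odds between two states against the evidence. In particular, she leaves those odds unchanged when $L_i=L_j$, so $G(x,\one)=x$.

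\begin{ex}\label{ex:grether}
\textbf{Grether's rule} \citep{grether} is $G(x,L)\propto x^\alpha L^\beta$ with $\alpha,\beta>0$. It is regular and support-preserving.
\end{ex}

\begin{ex}\label{ex:factor}
Let $\phi:\R_+\to\R_+$ be continuous and strictly increasing with $\phi(1)=1$. A \textbf{Bayes-factor distortion} is given by
\[
D_x(q)_i\propto x_i\,\phi(q_i/x_i).
\]
It is regular and monotone. The choice $\phi(l)=l^\beta$ gives Grether's rule with $\alpha=1$. The choice $\phi(l)=1-\lambda+\lambda l$ with $\lambda\in(0,1)$ gives \textbf{linear underreaction}, $D_x(q)=\lambda q+(1-\lambda)x$.
\end{ex}

\begin{ex}\label{ex:ratio}
Let $\Theta=\{0,1\}$ and let $\phi$ be as above. A \textbf{likelihood-ratio distortion} multiplies the odds $x_1/x_0$ by $\phi(L_1/L_0)$, with $\phi(\infty)$ understood as a limit. It is regular and monotone.
\end{ex}

\subsection{Dynamic persuasion}

A \textbf{strategy} is a finite tree. At each nonterminal node the sender runs an experiment, whose signals lead to the successor nodes. The receiver applies $G$ after each signal and acts at the terminal node.\footnote{When $G(x,\one)=x$, stopping is equivalent to running uninformative experiments. The model then coincides with the one in which the number of rounds is fixed.} A strategy is inconclusive if all its experiments are. We write $\hat x$ for the final belief, and $\PP_\theta$ and $\E_\theta$ for probability and expectation in state $\theta$. By regularity, beliefs are well defined along every history of positive probability.

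Let $V_n(p,w)$ be the supremum of $\sum_\theta p_\theta\,\E_\theta[w(\hat x,\theta)]$ over strategies with at most $n$ rounds, and let $V_\infty:=\sup_nV_n$. Thus $V_0$ is the payoff without persuasion.

\section{Motivating Example: An Almost Bayesian Receiver}

In the \textbf{judge-prosecutor environment} of \citet{kg}, the defendant is innocent (state $0$) or guilty (state $1$). We identify the prior with the probability of guilt $p<1/2$. The judge convicts if $\hat x_1\ge1/2$, and the prosecutor maximizes the probability of conviction. Against a Bayesian judge his value is $2p$.

For $\eta\in(0,1)$, consider the Bayes-factor distortion with
\begin{equation}\label{eq:almost}
\phi(l)=l\exp\left\{\eta^2\left(1-\cos\frac{\log l}{\eta}\right)\right\},\qquad\phi(0)=0.
\end{equation}
This judge ignores uninformative signals, respects conclusive ones, and always moves in the right direction. Her error in log-odds is at most $2\eta^2$ per signal.

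\begin{prop}\label{prop:almost}
In the judge-prosecutor environment under rule \eqref{eq:almost}:
\begin{enumerate}
\item For every $n\ge1$, $V_n\to2p$ as $\eta\to0$.
\item For every $\eta\in(0,1)$, $V_\infty=1$.
\end{enumerate}
\end{prop}

For intuition, suppose the defendant is innocent. The log-likelihood ratio $\ell$ of a weak signal has mean close to $-\frac12\E[\ell^2]$. This drift toward the truth is what protects a Bayesian. Our judge perceives $\ell$ as roughly $\ell+\frac12\ell^2$, which cancels the drift. Her log-odds then resemble a fair random walk, and the prosecutor waits until they cross the threshold.

\section{Characterization Results}

We first ask when the horizon can be truncated. The following property is due to \citet{cripps}.

\begin{dfn}
The rule $D$ is \textbf{divisible} if $G(G(x,L),L')=G(x,LL')$ for all $x\in X$ and all strictly positive $L,L'$.
\end{dfn}

\begin{thm}\label{thm:horizon}
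Let $D$ be a regular rule that is support-preserving or monotone. The following statements are equivalent.
\begin{enumerate}
\item $D$ is divisible.
\item $V_1=V_\infty$ in every environment.
\item For some $n\ge1$, $V_n=V_{n+1}$ in every environment.
\item For some $n\ge1$ and $c>0$, $V_n-V_0\ge c\,(V_\infty-V_0)$ in every environment.
\end{enumerate}
\end{thm}

\textit{Proof Sketch}. If $D$ is not divisible, some sequence of signals returns the receiver to her prior although its total log-likelihood ratio is not zero. By repeating this loop, the sender can accumulate arbitrarily strong evidence, with positive probability, while her belief stays in a fixed compact set $K$. We choose $K$ so that an $n$-round strategy that surely ends in $K$ can produce only bounded evidence. For monotone rules, $K$ is a ball slightly larger than the critical one beyond which such loops first appear. We then penalize beliefs outside $K$ and offer the sender a bet that is profitable only on very strong evidence.

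\medskip
In particular, no fixed horizon is even approximately without loss under linear underreaction or under Grether's rule with $\alpha\ne1$.

\subsection{Characterization of Full Manipulability}

We now turn to the unrestricted horizon.

\begin{dfn}
The receiver is \textbf{fully manipulable in state $\theta$} if, for all $p,x^*\in X$ and $\varepsilon>0$, some strategy started at $p$ gives $\PP_\theta(\hat x=x^*)\ge1-\varepsilon$.
\end{dfn}

Fix $\theta$. We describe $x\in X$ by the odds $z_i=z_i(x):=x_i/x_\theta$ for $i\ne\theta$, and put $|z|:=\max_iz_i$. We normalize a strictly positive signal so that $L_\theta=1$. A Bayesian would then move to the odds $zL$. Let $z':=z(G(x,L))$ be the receiver's new odds.

\begin{dfn}\label{dfn:tame}
The rule $D$ is \textbf{tame at $\theta$} if, whenever $|z|$ and $|zL|$ are sufficiently small,
\[
z_i'=z_i\,\phi_\theta(L_i)^{\rho_i(z,L)}\qquad\text{for all }i\ne\theta,
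\]
where, for some positive constants $N$, $C_0$ and $\nu$:
\begin{itemize}
\item[(T1)] $\phi_\theta:(0,\infty)\to(0,\infty)$ is continuous and strictly increasing, $\phi_\theta(1)=1$, and $\phi_\theta(l)\le l^N$ for $l\ge2$;
\item[(T2)] $\rho_i(z,L)\to1$ as $|z|+|zL|\to0$;
\item[(T3)] $|\rho_i(z,L)-\rho_i(z,\one)|\le C_0\bigl(|z|^\nu|L_i-1|+\sum_{j\ne\theta}z_j^\nu|L_j-1|\bigr)$.
\end{itemize}
\end{dfn}

The function $\phi_\theta$ is the receiver's response to evidence when she is nearly certain of $\theta$. Condition (T3) says that departures from this response vanish at a polynomial rate, and that the likelihood of an improbable state has little effect on the other odds. Tameness places no restriction on the rule away from certainty, and $\phi_\theta$ need not be differentiable. Appendix \ref{app:examples} verifies it for all the examples to which we apply it.

A \textbf{lottery} is a positive random variable $\tilde l$ with finite support and mean one. The \textbf{resistance index} at $\theta$ is
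\[
\kappa_\theta:=\max\left\{\gamma\ge0:\ \E\bigl[\phi_\theta(\tilde l)^\gamma\bigr]\le1\text{ for every lottery }\tilde l\right\}.
\]
The condition says that the concavification of $\phi_\theta^\gamma$ at $1$ equals $1$. The set of $\gamma$ that satisfy it is closed, is an interval by Jensen's inequality, and is bounded because $\phi_\theta(2)>1$.

\begin{thm}\label{thm:manip}
Let $D$ be regular, monotone, and tame at $\theta$. The receiver is fully manipulable in state $\theta$ if and only if $\kappa_\theta=0$. Moreover:
\begin{enumerate}
\item If $0<\gamma<\min\{\kappa_\theta,1\}$ and $\varepsilon\in(0,1)$, there is $C$ such that, for every prior $p$ and every strategy,
\[
\PP_\theta(\hat x_\theta<1-\varepsilon)\le C\,(1-p_\theta)^\gamma.
\]
\item If $\gamma>\kappa_\theta$ and $x^*\in X$, there is $c>0$ such that, for every prior $p$, some strategy gives
\[
\PP_\theta(\hat x=x^*)\ge c\,\bigl(\min_{i\ne\theta}p_i\bigr)^\gamma.
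\]
\end{enumerate}
\end{thm}

\textit{Proof Sketch}. In state $\theta$, the sender can lower the odds of any false state at negligible risk, and he can always try again after a failure. Full manipulability therefore holds if he can raise the odds against $\theta$ from arbitrarily low levels with probability bounded away from zero. When $\kappa_\theta=0$, we show that at log-odds $y$ some experiment raises the expectation of a power of the odds whose exponent is only $O(e^{\nu y})$. These exponents are integrable as $y\to-\infty$, and a maximum principle gives the required bound. When $\kappa_\theta>0$, we construct a function of the odds, homogeneous of degree $\gamma$, that is a supermartingale near certainty under every strategy.

\begin{cor}\label{cor:value}
Let $D$ be regular, monotone, and tame at every state.
\begin{enumerate}
\item $V_\infty$ equals the first-best payoff $\sum_\theta p_\theta\max_xw(x,\theta)$ in every continuous environment if and only if $\kappa_\theta=0$ for every $\theta$.
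\item In the judge-prosecutor environment, $V_\infty=1$ at every prior if $\kappa_0=0$. Otherwise $V_\infty=p^{\min\{\kappa_0,1\}+o(1)}$ as $p\to0$.
\end{enumerate}
\end{cor}

To compute the index, note that $\gamma\le\kappa_\theta$ exactly when $\phi_\theta^\gamma$ lies below some line through $(1,1)$ (Lemma \ref{lem:elementary}). This gives the following values.
\begin{itemize}
\item Grether's rule with $\alpha=1$ has $\kappa_\theta=1/\beta$. Linear underreaction has $\kappa_\theta=1$.
\item Rule \eqref{eq:almost} has $\kappa_\theta=0$, because $(\phi^\gamma)''(1)=\gamma^2>0$. It therefore gives the sender his first best in every continuous environment, with any number of states.
\item The rule of \citet{alt} is the likelihood-ratio distortion with $\log\phi(l)=k\operatorname{sgn}(\log l)|\log l|^\beta$, where $k>0$ and $\beta\in(0,1)$. It has $\kappa_0=\kappa_1=0$, because $\phi$ has infinite slope at $1$.
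\item Consider the likelihood-ratio distortion with $\phi(l)=l^{\beta_+}$ for $l\ge1$ and $\phi(l)=l^{\beta_-}$ for $l\le1$. If $\beta_+>\beta_-$, the convex kink gives $\kappa_0=0$. Any extra weight on incriminating evidence thus lets the prosecutor approach certain conviction.
\end{itemize}

\section{Discussion}

\subsection{Base-Rate Neglect}

Grether's rule with $\alpha\ne1$ is not monotone, so Theorem \ref{thm:manip} does not apply to it. The same tools settle this case directly.

\begin{prop}\label{prop:grether}
Under Grether's rule, the receiver is fully manipulable in every state if $\alpha<1$, and in no state if $\alpha\ge1$.
\end{prop}

When the sender chooses when to stop, the extreme outcome that \citet{kob} finds for the prosecutor therefore extends to arbitrary state-contingent targets.

\subsection{Scope of the Results}

The payoffs constructed for Theorem \ref{thm:horizon} depend on the state. We do not know whether state-independent payoffs suffice when $n\ge2$. When $\kappa_\theta>0$, the bound in Theorem \ref{thm:manip} has force for priors close to certainty of $\theta$, and it does not give a formula for $V_\infty$ at a given prior. Finally, full manipulation is a limiting statement. As Proposition \ref{prop:almost} shows, the number of rounds required can grow without bound as the bias vanishes.

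\appendix

\section{Proofs and Lemmas}

Throughout, $D$ is regular.

\subsection{Preliminary Results}

Let $\LL:=\R^\Theta/\R\one$, with norm $\|\ell\|:=\max_i\ell_i-\min_i\ell_i$. The map $x\mapsto\log x$ is a homeomorphism from $X$ onto $\LL$. The \textbf{strength} of a signal $L$ is $\|\log L\|$, which is infinite if $L$ has a zero entry.

A \textbf{chain} consists of beliefs $x^0,\dots,x^m\in X$ and vectors $\ell^1,\dots,\ell^m\in\LL$ with $x^k=G(x^{k-1},e^{\ell^k})$. Its \textbf{total} is $\sum_k\ell^k$. It is a \textbf{loop at $p$} if $x^0=x^m=p$.

To \textbf{run} a chain with parameter $\delta\in(0,1)$, let $L^k$ be $e^{\ell^k}$ scaled to have largest entry $1$. In round $k$, use the experiment $\{\delta L^k,\one-\delta L^k\}$, continue after the first signal, and stop after the second. This strategy is inconclusive. It completes the chain with positive probability in every state, and the vector of logarithms of these probabilities equals the total in $\LL$.

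Let $\mathcal S_n$ be the set of strategies with at most $n$ rounds and at most $|\Theta|$ signals per experiment. It is a finite union of compact sets, one for each tree.

\begin{lem}\label{lem:compact}
(a) Fix a tree, a state $\theta$, and a continuous $f:\Delta\to\R$. Then $\E_\theta f(\hat x)$ is jointly continuous in the experiments and in the initial belief $x$, on the set where $x_\theta>0$. (b) $V_n$ is the supremum of the sender's payoff over $\mathcal S_n$.
\end{lem}

\begin{proof}
(a) The expectation is a finite sum over terminal histories. At a point where a history has positive probability in state $\theta$, every belief along it gives $\theta$ positive mass, so its final belief is continuous there. At a point where it has probability zero, its term is continuous because $f$ is bounded.

(b) At one node, replace the signals $L^s$ by $a_sL^s$, where $a_s\ge0$ and $\sum_sa_sL^s=\one$. Beliefs do not change, and the payoff is affine in $a$. After discarding zero signals, the feasible $a$ form a polytope whose vertices have at most $|\Theta|$ nonzero entries. Choose an optimal vertex, and repeat from the root downward.
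\end{proof}

Mixing each experiment with a little uniform noise shows that every strategy is a limit of inconclusive strategies on the same tree.

The next lemma uses Brouwer's invariance of domain theorem: a continuous injection from an open subset of $\R^m$ into $\R^m$ is an open map. For $x\in X$, let $U_x:=\{G(x,e^\ell):\ell\in\LL\}$.

\begin{lem}\label{lem:local}
The set $U_x$ is open in $X$. If $D$ is support-preserving, then $U_x=X$. If $D$ is monotone, then every point of $X$ has a neighborhood in which any belief leads to any other through one signal of strength less than $1$. In that case, any two points of a connected open set $B\subseteq X$ are joined by a chain in $B$.
\end{lem}

\begin{proof}
The map $\ell\mapsto G(x,e^\ell)$ is a continuous injection into $X$, so $U_x$ is open. If $D$ is support-preserving, then $U_x=D_x(\Delta)\cap X$ is also closed in $X$, and hence equals $X$.

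The map $(x,\ell)\mapsto(x,G(x,e^\ell))$ is a continuous injection from $X\times\LL$ into $X\times X$. The image of $X\times\{\|\ell\|<1\}$ is therefore open. If $D$ is monotone, this image contains the diagonal, which gives the neighborhoods. The set of points reachable by chains in $B$ from a given point is then open and closed in $B$.
\end{proof}

\begin{lem}\label{lem:potential}
Suppose that $p\in B\subseteq X$, that any two points of $B$ are joined by a chain in $B$, and that every loop at $p$ in $B$ has total zero. Then there is $F:B\to\LL$ such that
\begin{equation}\label{eq:potential}
F(G(x,e^\ell))=F(x)+\ell\qquad\text{whenever }x,\ G(x,e^\ell)\in B.
\end{equation}
If $B=X$ and $D$ is support-preserving or monotone, then $D$ is divisible.
\end{lem}

\begin{proof}
Let $F(x)$ be the total of a chain in $B$ from $p$ to $x$. Appending a fixed chain from $x$ to $p$ shows that this does not depend on the chain, and \eqref{eq:potential} follows.

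Let $B=X$. By \eqref{eq:potential}, $F$ is injective on each $U_x$. It also takes the same value at $G(G(x,e^\ell),e^{\ell'})$ and at $G(x,e^{\ell+\ell'})$. If $D$ is support-preserving, then $F$ is injective on $X$, so these two beliefs coincide. If $D$ is monotone, each $U_x$ is a neighborhood of $x$, so $F$ is locally injective. For fixed $x$ and $\ell$, the set of $\ell'$ at which the two beliefs coincide is then open. It is also closed and contains $0$, so it is all of $\LL$.
\end{proof}

\begin{lem}\label{lem:key}
Suppose $D$ is support-preserving or monotone, and is not divisible. For every $p\in X$ there is a compact set $K\subset X$ with the following properties.
\begin{itemize}
\item[(a)] There is a loop at $p$ with nonzero total such that, for each belief $x$ on it, both $x$ and $G(x,\one)$ lie in the interior of $K$.
\item[(b)] For each $n$ there is $R<\infty$ such that, if a strategy in $\mathcal S_n$ starts at $p$ and ends in $K$ with probability one, then every signal sent with positive probability has strength at most $R$.
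\end{itemize}
\end{lem}

\begin{proof}
\textit{Support-preserving rules.} By Lemmas \ref{lem:local} and \ref{lem:potential}, some loop at $p$ has nonzero total. Take any compact $K\subset X$ large enough for (a).

We prove (b) by induction on the round. Suppose that strengths are uniformly bounded before round $k$, but not in round $k$. The beliefs held at the start of round $k$ then lie in a compact subset of $X$, and the corresponding histories have positive probability in every state. By compactness, we can find a sequence of such strategies and histories along which the beliefs $x^m$ converge to some $x\in X$, the round-$k$ signals $L^m$, scaled to lie in $\Delta$, converge to some $L$ with a zero entry $L_j$, and the continuation strategies converge on a common tree.

Choose $\theta$ with $L_\theta>0$. For large $m$, the continuation from $G(x^m,L^m)$ satisfies $\E_\theta\dist(\hat x,K)=0$, where $\dist$ is Euclidean distance. By Lemma \ref{lem:compact}, the limiting continuation from $G(x,L)$ satisfies this too. But $G(x,L)_j=0$, so it has $\hat x_j=0$ almost surely. This contradicts $K\subset X$.

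\medskip
\textit{Monotone rules.} Define
\[
B_t:=\{x\in X:\|\log x-\log p\|<t\},\qquad K_t:=\{x\in\Delta:x_ip_j\le e^tx_jp_i\text{ for all }i,j\}.
\]
For $0<t<\infty$, the set $B_t$ is open and connected, and its closure is the compact set $K_t\subset X$. Also $K_0=\{p\}$. Let $t^*$ be the largest $t\in[0,\infty]$ such that every loop at $p$ in $B_t$ has total zero. It exists because loops are finite. By Lemma \ref{lem:potential}, $t^*<\infty$.

\textit{Step 1: any $x\in K_{t^*}$ leads to any $x'\in K_{t^*}$ through one strictly positive signal.} This is clear if $t^*=0$. Otherwise let $B=B_{t^*}$ and take $F$ from Lemma \ref{lem:potential}. Cover $K_{t^*}$ by finitely many of the neighborhoods in Lemma \ref{lem:local}. On the intersection of each with $B$, the function $F$ varies by at most $1$. Hence $R_0:=2\sup_B\|F\|$ is finite. For $x\in B$, equation \eqref{eq:potential} gives
\[
U_x\cap B=\{G(x,e^\ell):\|\ell\|\le R_0\}\cap B.
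\]
This set contains $x$ and is both open and closed in $B$, so it equals $B$. Taking limits, with $\|\ell\|\le R_0$, proves the claim on $K_{t^*}$.

\textit{Step 2: the choice of $K$.} Consider the compact sets
\[
\Gamma_t:=\{(x,L)\in K_t\times(\Delta\setminus X):G(x,L)\in K_t\}.
\]
By Step 1 and injectivity of $D_x$, the set $\Gamma_{t^*}$ is empty. The sets $\Gamma_t$ decrease to it as $t\downarrow t^*$, so $\Gamma_t$ is empty for some $t>t^*$. Let $K:=K_t$. Property (a) holds because $t>t^*$ and $G(x,\one)=x$. The compact set $\{(x,L)\in K\times\Delta:G(x,L)\in K\}$ involves only strictly positive signals, so their strengths are bounded by some $R$.

\textit{Step 3: property (b).} It suffices to show that a strategy that leaves $K$ with positive probability also ends outside $K$ with positive probability. Suppose a history of positive probability first leaves $K$ through the signal $L$, moving from $x$ to $x'$. Then $x_i'p_j>e^tx_j'p_i$ for some $i,j$. As $x\in K$, monotonicity forces $L_i>L_j$. The earlier signals were strictly positive by Step 2, so the history has positive probability in state $i$.

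Every experiment has a signal $L'$ with $L_i'>0$ and $L_i'\ge L_j'$. Indeed, over the signals with $L_i'>0$, the $i$th entries sum to $1$ and the $j$th entries sum to at most $1$. Such a signal does not raise the odds of $j$ against $i$. Following such signals until the strategy stops gives a terminal belief outside $K$ that has positive probability.
\end{proof}

\subsection{Proof of Theorem \ref{thm:horizon}}

\subsubsection*{$1\implies2$}

By continuity, $G(G(p,L),L')=G(p,LL')$ whenever $LL'\ne0$. The belief after a nonempty history of positive probability is therefore $G(p,L)$, where $L$ is the product of its signals. These products, taken over terminal histories, sum to $\one$. They form a single experiment with the same payoff.

\subsubsection*{$2\implies3$ and $2\implies4$}

Take $n=1$ and $c=1$.

\subsubsection*{$3\implies1$ and $4\implies1$}

For continuous $w$, Lemma \ref{lem:compact} gives
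\[
V_{m+1}(p,w)=\max\Bigl\{V_0(p,w),\ \sup\sum_sV_m(x^s,w^s)\Bigr\}.
\]
Here the supremum is over inconclusive experiments $(L^s)$, with $x^s:=G(p,L^s)$ and $w^s(\cdot,\theta):=p_\theta L_\theta^s\,w(\cdot,\theta)/x_\theta^s$. Thus, if $V_m=V_{m+1}$ in all continuous environments, then $V_{m+1}=V_{m+2}$ in all of them. Statement 3 therefore implies $V_n=V_\infty$ in all continuous environments.

It now suffices to prove the following claim. If $D$ is not divisible, then for every $n$ there are continuous environments $(p,w_M)$ in which $V_0=0$, $V_\infty$ is bounded away from zero, and $V_n\to0$ as $M\to\infty$.

Fix $p$, and take $K$, $R$ and the loop from Lemma \ref{lem:key}. Let $\bar\ell$ be the total of the loop, and choose $i,j$ with $\bar\ell_i>\bar\ell_j$. Let $Y$ be the finite set consisting of $p$ and the beliefs $G(x,\one)$ for $x$ on the loop. The open set $U_p\cap\operatorname{int}K$ contains $G(p,\one)$, so it contains some $x^*\notin Y$. Take a continuous $f\ge0$ that equals $1$ at $x^*$ and vanishes near $Y$. Define
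\[
w_M(x,\theta):=f(x)g_\theta-M\dist(x,K),
\]
where $g_i=1/p_i$, $g_j=-e^{nR}/p_j$, and $g_\theta=0$ otherwise. Then $V_0=0$. The payoff from a strategy is $W-MQ$, where $Q$ is the ex ante expectation of $\dist(\hat x,K)$ and
\[
W=\sum_{h\text{ terminal}}f(\hat x(h))\left[\PP_i(h)-e^{nR}\PP_j(h)\right].
\]

Both $W$ and $Q$ are continuous on $\mathcal S_n$. By Lemma \ref{lem:key}(b), $Q=0$ implies $\PP_i(h)\le e^{nR}\PP_j(h)$ for every $h$, and hence $W\le0$. For each $\varepsilon>0$, $Q$ is therefore bounded away from zero on the compact set $\{W\ge\varepsilon\}$. It follows that $V_n(p,w_M)\to0$.

Now form the chain that traverses the loop $m$ times and then moves from $p$ to $x^*$. Choose $m$ so large that the $i$th coordinate of its total exceeds the $j$th by more than $nR$. Run this chain with a small parameter $\delta$. As $\delta\to0$, the beliefs at which the run stops early converge to points of $Y$. For small $\delta$, they all lie in $K$ and $f$ vanishes at them. This strategy has $Q=0$ and $W>0$, and it does not depend on $M$. This proves the claim. \qed

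\subsection{Proof of Theorem \ref{thm:manip}}

Fix $\theta$ and write $\phi=\phi_\theta$ and $\kappa=\kappa_\theta$. The indices $i,j$ range over $\Theta\setminus\{\theta\}$. Let $\chi(l):=\min\{(l-1)^2,|l-1|\}$.

\begin{lem}\label{lem:elementary}
Let $\bar l\ge2$, and let $I$ be $(0,\bar l]$ or $(0,\infty)$.
\begin{itemize}
\item[(a)] Let $f:I\to(0,\infty)$ satisfy $f(1)=1$. Then $\E f(\tilde l)\le1$ for all lotteries in $I$ if and only if $f(l)\le1+c(l-1)$ on $I$ for some $c$. Any such $c$ satisfies $\log f(2)\le c\le1$.
\item[(b)] For $t\in(0,1)$ and $l>0$, $\ l^t\le1+t(l-1)-\frac18t(1-t)\chi(l)$.
\item[(c)] For each $t_0\in(0,1)$ there is $C$ such that $|l^t-l^{t'}|\le C|t-t'||l-1|$ for all $l\in(0,\bar l]$ and $t,t'\in[t_0,1]$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Two-point lotteries give $\frac{f(l')-1}{l'-1}\le\frac{1-f(l)}{1-l}$ for $l<1<l'$. Take $c$ between the supremum of the left side and the infimum of the right side. The converse follows by taking expectations. The bounds on $c$ come from $l=2$ and $l\to0$.

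(b) The convex function $1+t(l-1)-l^t$ vanishes at $1$ together with its derivative. Its second derivative is at least $t(1-t)/4$ on $(0,2]$. This proves the claim on $(0,2]$, and convexity extends it to $l>2$.

(c) Apply the mean value theorem in $t$, noting that $l^t|\log l|/|l-1|$ is bounded on this range.
\end{proof}

\subsubsection*{The upper bound}

Let $0<\gamma<\min\{\kappa,1\}$. The set $\{x:x_\theta<1-\varepsilon\}$ is open, so by Lemma \ref{lem:compact} the probability of ending in it is lower semicontinuous in the strategy. It therefore suffices to consider inconclusive strategies. For these, $\E_\theta L_i=1$ in every round under the normalization $L_\theta=1$.

By Lemma \ref{lem:elementary}(a), $\phi(l)^\kappa\le\Lambda(l):=1+c(l-1)$ for some $c\in(0,1]$. By (T2), there are $\varepsilon_1>0$ and a compact interval $J\subset(0,1)$ such that, whenever $|z|,|zL|\le\varepsilon_1$, Definition \ref{dfn:tame} applies and
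\[
t_i:=\gamma\rho_i(z,L)/\kappa\in J.
\]
Let $t_i^0$ be the value of $t_i$ at $L=\one$. Since $\chi(\Lambda(l))\ge c^2\chi(l)$, Lemma \ref{lem:elementary}(b) gives $c_1>0$ with
\begin{equation}\label{eq:slack}
\Lambda(l)^t\le1+tc(l-1)-2c_1\chi(l)\qquad\text{for all }t\in J,\ l>0.
\end{equation}
Let $\tau:=\max(J\cup\{\gamma\})<1$. Choose $\bar l\ge2$ such that $l^\tau\le c_1\chi(l)$ for $l>\bar l$.

Suppose $|z|\le\varepsilon_1/\bar l$. Call a signal \textit{large} if $|zL|>\varepsilon_1$. For a signal that is not large, put $R_i:=z_i'/z_i$. For a large signal, put $R_i:=L_i$ if $z_iL_i>\varepsilon_1$, and $R_i:=0$ otherwise. We claim that, for some $C_1$ and all sufficiently small $|z|$,
\begin{equation}\label{eq:pointwise}
R_i^\gamma\le\Lambda(L_i)^{t_i^0}+c_1\chi(L_i)+C_1\sum_jz_j^\nu\chi(L_j).
\end{equation}
If $L_i>\bar l$, then $R_i^\gamma\le L_i^\tau\le c_1\chi(L_i)$, because $\Lambda(L_i)\le L_i$. If $L_i\le\bar l$ and the signal is large, then $R_i=0$. In the remaining case, $R_i^\gamma\le\Lambda(L_i)^{t_i}$. Lemma \ref{lem:elementary}(c) and (T3) then bound $R_i^\gamma-\Lambda(L_i)^{t_i^0}$ by a constant times
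\[
|z|^\nu(L_i-1)^2+\sum_jz_j^\nu|L_j-1||L_i-1|.
\]
Since $L_i\le\bar l$, we have $(L_i-1)^2\le\bar l\chi(L_i)$ and $|L_j-1||L_i-1|\le\bar l\,(\chi(L_i)+\chi(L_j))$. The resulting coefficient of $\chi(L_i)$ is $O(|z|^\nu)$, which proves \eqref{eq:pointwise}.

Fix an experiment and let $s_j:=\E_\theta\chi(L_j)$. By \eqref{eq:slack} and \eqref{eq:pointwise},
\[
\E_\theta R_i^\gamma\le1-c_1s_i+C_1\sum_jz_j^\nu s_j.
\]
Put $b:=\min\{\nu,\gamma\}$, $r:=\gamma/b\ge1$, $Z:=\sum_iz_i^b$, and $Z':=\sum_i(z_iR_i)^b$. Minkowski's inequality and the concavity of $\xi\mapsto\xi^{1/r}$ give
\[
\bigl(\E_\theta[(Z')^r]\bigr)^{1/r}\le\sum_iz_i^b\bigl(\E_\theta R_i^\gamma\bigr)^{1/r}\le Z+\frac1r\sum_js_j\bigl(C_1Zz_j^\nu-c_1z_j^b\bigr)\le Z
\]
whenever $Z\le Z_0$, for a small constant $Z_0>0$ that does not depend on the experiment. Take also $Z_0<\min\{\varepsilon_1,\varepsilon/|\Theta|\}^b$.

Along any inconclusive strategy, update $Z$ to $Z'$ in each round, and freeze it once it exceeds $Z_0$. Then $Z^r$ is a nonnegative supermartingale. A large signal makes $Z$ exceed $Z_0$, so until it is frozen, $Z$ is computed from the receiver's actual odds. A belief with $x_\theta<1-\varepsilon$ has $|z|>\varepsilon/|\Theta|$, and hence $Z>Z_0$. By Markov's inequality,
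\[
\PP_\theta(\hat x_\theta<1-\varepsilon)\le(|\Theta|/Z_0)^r\,|z(p)|^\gamma.
\]
For $p_\theta\ge1/2$ we have $|z(p)|\le2(1-p_\theta)$, and other priors are covered by enlarging the constant. This proves part 1. In particular, the receiver is not fully manipulable in state $\theta$ when $\kappa>0$.

\subsubsection*{Reduction to one dimension}

For $x,x'\in X$, let $\pi(x,x')$ be the supremum of $\PP_\theta(\hat x=x')$ over inconclusive strategies started at $x$. Concatenating strategies gives $\pi(x,x'')\ge\pi(x,x')\,\pi(x',x'')$.

\begin{lem}\label{lem:reach}
(a) If $\inf_{x\in X}\pi(x,x^*)>0$, then $\pi(x,x^*)=1$ for all $x\in X$. (b) If $D$ is monotone, then $\pi>0$ everywhere, and $\pi(x,x')=1$ whenever $z(x')\le z(x)$.
\end{lem}

\begin{proof}
(a) From every belief in $X$, some inconclusive strategy succeeds with probability at least a fixed $c>0$. A failure leaves the belief in $X$, so the sender can try again. With $k$ attempts he fails with probability at most $(1-c)^k$.

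(b) By Lemma \ref{lem:local}, a chain joins $x$ to $x'$, and running it shows that $\pi>0$. Next consider a signal with $L_i=l<1$ and all other entries equal to $1$. By monotonicity, it leaves $z_j$ unchanged for $j\ne i$ and does not raise $z_i$. By injectivity, it strictly lowers $z_i$. Repeating $l=1/2$ drives $z_i$ to zero, because a positive limit would be a fixed point. By continuity in $l$, every lower positive value of $z_i$ is reached by a finite chain of such signals. Treat the coordinates in turn. Each signal in the resulting chain has its largest entry at $\theta$, so a run completes it in state $\theta$ with probability tending to $1$ as $\delta\to1$.
\end{proof}

For $y\in\R$, let $x(y)$ be the belief with $z_i=e^y$ for all $i$. By monotonicity, a signal with $L_\theta=1$ and $L_i=l$ for all $i$ moves $x(y)$ to another belief of this form, say $x(y+d(y,l))$. The function $d$ is continuous. Every lottery is the distribution of $l$ in state $\theta$ under an inconclusive experiment: send $l$ with probability $\PP(\tilde l=l)$ in state $\theta$, and with probability $l\,\PP(\tilde l=l)$ in the other states.

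Fix $\bar l\ge2$. By tameness, if $y_0$ is sufficiently negative, then for all $y\le y_0$ and $l\le\bar l$,
\begin{equation}\label{eq:ray}
d(y,l)=\rho(l)\log\phi(l),\qquad\tfrac34\le\rho(l)\le\tfrac54,\qquad|\rho(l)-\rho(1)|\le C_0|\Theta|e^{\nu y}|l-1|.
\end{equation}
Here $\rho$ depends on $y$, and $\rho(l)\to1$ as $y\to-\infty$. In particular, $d(y,l)\le\bar d:=2\log\phi(\bar l)$.

Let $H(y)$ be the supremum probability, in state $\theta$, of ending strictly above $y_0$ when starting from $y$ and using only these experiments. Starting from $p$, the sender can descend to $x(y)$, climb above $y_0$, descend to $x(y_0)$, and move on to $x^*$. By Lemma \ref{lem:reach}(b),
\begin{equation}\label{eq:reduce}
\pi(p,x^*)\ge H(y)\,\pi(x(y_0),x^*)\qquad\text{for }y=\min\{y_0,\ \log\min_ip_i\},
\end{equation}
and the last factor is a positive constant.

\begin{lem}\label{lem:max}
Let $g:\R\to\R$ be differentiable, increasing and convex, with $g(y)\to-\infty$ as $y\to-\infty$. Suppose that for every $y\le y_0$ some lottery $\tilde l\le\bar l$ satisfies $\E\exp\{g'(y)\,d(y,\tilde l)\}>1$. Then $H(y)\ge\exp\{g(y)-g(y_0+\bar d)\}$ for all $y\le y_0$.
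\end{lem}

\begin{proof}
The function $H$ equals $1$ above $y_0$, and $H(y)\ge\E H(y+d(y,\tilde l))$ for every lottery. It is lower semicontinuous, because the success probability of each fixed strategy is lower semicontinuous in $y$.

Let $f(y):=\exp\{g(y)-g(y_0+\bar d)\}$. Suppose $f-H$ is positive somewhere on $(-\infty,y_0]$. It is upper semicontinuous, it is nonpositive on $(y_0,y_0+\bar d]$, and $f$ vanishes at $-\infty$. Hence $f-H$ attains its maximum over $(-\infty,y_0+\bar d]$ at some $y\le y_0$. For the lottery given at this $y$, convexity of $g$ yields
\[
\E f(y+d(y,\tilde l))\ge f(y)\,\E\exp\{g'(y)\,d(y,\tilde l)\}>f(y).
\]
Thus $\E(f-H)(y+d(y,\tilde l))>(f-H)(y)$, which contradicts maximality.
\end{proof}

\subsubsection*{The lower bound}

Let $\gamma>\kappa$. Choose a lottery with $\E\phi(\tilde l)^\gamma>1$, and a bound $\bar l\ge2$ on its support. Since $d(y,l)\to\log\phi(l)$, we can choose $y_0$ so that \eqref{eq:ray} holds and $\E\exp\{\gamma d(y,\tilde l)\}>1$ for all $y\le y_0$. Lemma \ref{lem:max} with $g(y)=\gamma y$ bounds $H(y)$ below by a positive constant times $e^{\gamma y}$. Together with \eqref{eq:reduce}, this proves part 2.

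\subsubsection*{Full manipulability when $\kappa=0$}

Choose $\bar l\ge2$ with $\sqrt{\bar l}\ge2N/\log\phi(2)$, and then $y_0$ as in \eqref{eq:ray}.

\textit{Step 1: there are no $s>0$ and $c'$ with $\phi(l)^s\le1+c'(l-1)$ on $(0,\bar l]$.} Suppose there are. Then $c'\ge s\log\phi(2)$. Let $\gamma:=\min\{s,1/(2N)\}$. On $(0,\bar l]$, concavity gives $\phi(l)^\gamma\le1+(\gamma c'/s)(l-1)$. For $l>\bar l$, (T1) and concavity give
\[
\phi(l)^\gamma\le(\sqrt l)^{2N\gamma}\le1+2N\gamma\,\frac{l-1}{\sqrt l+1}\le1+\frac{\gamma c'}{s}(l-1).
\]
Hence $\kappa\ge\gamma>0$, a contradiction.

\textit{Step 2: there is $C_2>0$ such that, whenever $y\le y_0$ and $\gamma\ge C_2e^{\nu y}$, some lottery $\tilde l\le\bar l$ satisfies $\E\exp\{\gamma d(y,\tilde l)\}>1$.} Suppose no such lottery exists for a given $y\le y_0$ and $\gamma>0$. By Lemma \ref{lem:elementary}(a) and \eqref{eq:ray},
\[
\phi(l)^{\gamma\rho(l)}\le\Lambda(l):=1+c(l-1)\ \text{ on }(0,\bar l],\qquad\text{where }\ \tfrac12\gamma\log\phi(2)\le c\le1.
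\]
Raise this inequality to the power $t(l):=\rho(1)/(2\rho(l))$. By \eqref{eq:ray}, $t(l)\in[\frac3{10},\frac56]$ and $|t(l)-\frac12|\le C_0|\Theta|e^{\nu y}|l-1|$. Since $0<\Lambda(l)\le\bar l$, parts (c) and (b) of Lemma \ref{lem:elementary} give
\[
\phi(l)^{\gamma\rho(1)/2}\le\Lambda(l)^{t(l)}\le1+\frac c2(l-1)-\frac{c^2(l-1)^2}{32\bar l}+C_3e^{\nu y}c\,(l-1)^2,
\]
where $C_3>0$ does not depend on $y$ or $\gamma$. Set $C_2:=64\bar lC_3/\log\phi(2)$. If $\gamma\ge C_2e^{\nu y}$, then $c\ge32\bar lC_3e^{\nu y}$, so the last two terms have a nonpositive sum. This contradicts Step 1.

\textit{Step 3: conclusion.} For $\delta>0$, let $g(y):=\delta y+(C_2/\nu)e^{\nu y}$. By Step 2, Lemma \ref{lem:max} applies to $g$. Letting $\delta\to0$ in its conclusion gives
\[
H(y)\ge\exp\left\{-(C_2/\nu)\,e^{\nu(y_0+\bar d)}\right\}\qquad\text{for all }y\le y_0.
\]
By \eqref{eq:reduce}, $\inf_p\pi(p,x^*)>0$ for every $x^*\in X$. By Lemma \ref{lem:reach}(a), $\pi\equiv1$. \qed

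\subsection{Proof of Corollary \ref{cor:value}}

\textit{Part 1.} Suppose every index is zero. The sender begins with an inconclusive experiment that names the true state with probability close to one. If it names $\theta$, he uses Theorem \ref{thm:manip} to aim at a belief in $X$ that nearly maximizes $w(\cdot,\theta)$. His payoff approaches the first best.

Suppose instead that $\kappa_\theta>0$. Let $w(x,\theta)=1-x_\theta$, and let $w=0$ in the other states. The first best is $p_\theta$. Part 1 of Theorem \ref{thm:manip} gives $V_\infty\le p_\theta\bigl(\frac12+C(1-p_\theta)^\gamma\bigr)$, which is smaller when $p_\theta$ is close to $1$.

\textit{Part 2.} By Lemma \ref{lem:reach}(b), the prosecutor can obtain conviction in state $1$ with probability close to one from any belief in $X$. Hence $V_\infty\ge p$. If $\kappa_0=0$, the construction in part 1 then gives $V_\infty=1$. If $\kappa_0>0$, Theorem \ref{thm:manip} gives $V_\infty\le p+Cp^\gamma$ for each $0<\gamma<\min\{\kappa_0,1\}$, and $V_\infty\ge c(1-p)p^\gamma$ for each $\gamma>\kappa_0$. These three bounds determine the exponent. \qed

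\subsection{Proofs of Propositions \ref{prop:almost} and \ref{prop:grether}}

\textit{Proposition \ref{prop:almost}.} After at most $n$ signals, the judge's odds differ from the Bayesian odds by a factor of at most $e^{2n\eta^2}$. Against a Bayesian who convicts at odds $o$, the prosecutor's value is $\min\{1,p(1+1/o)\}$. Hence
\[
p\bigl(1+e^{-2n\eta^2}\bigr)\le V_n\le p\bigl(1+e^{2n\eta^2}\bigr),
\]
which proves part 1. By Appendix \ref{app:examples}, the rule is regular, monotone, and tame with $\phi_\theta=\phi$. For $\gamma>0$ we have $(\phi^\gamma)''(1)=\gamma^2>0$, so $\phi^\gamma$ lies below no line through $(1,1)$. Thus $\kappa_0=0$, and Corollary \ref{cor:value} gives part 2. \qed

\medskip
\textit{Proposition \ref{prop:grether}.} Let $\alpha<1$ and $x^*\in X$. From any belief in $X$, finitely many uninformative rounds lead to a belief $x$ with $\|\log x\|\le1$. The signal with $\ell=(\log x^*-\alpha\log x)/\beta$ then leads to $x^*$. Its strength is bounded independently of the starting belief, so an inconclusive experiment sends it with probability bounded away from zero. Lemma \ref{lem:reach}(a), which requires only regularity, gives full manipulability.

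Let $\alpha\ge1$ and fix $i\ne\theta$. While $z_i\le1$, we have $(z_i')^{1/\beta}\le z_i^{1/\beta}L_i/L_\theta$. Hence $z_i^{1/\beta}$, frozen once it exceeds $1$, is a supermartingale in state $\theta$. A target with $z_i>1$ is reached with probability at most $z_i(p)^{1/\beta}$, which is less than one when $p_i<p_\theta$. \qed

\section{Regularity and Tameness of the Examples}\label{app:examples}

\textit{Bayes-factor distortions.} Here $G(x,L)_i\propto x_i\,\phi(L_i/\langle x,L\rangle)$. The normalizing sum is positive, so continuity, the support condition and monotonicity are immediate. Suppose $D_x(q)=D_x(q')$ with $x\in X$. Then $\phi(q_i/x_i)=c\,\phi(q_i'/x_i)$ for all $i$, and by symmetry we may assume $c\ge1$. Thus $q\ge q'$, and so $q=q'$.

Let $\Psi(\xi):=\log\phi(e^\xi)$. Suppose that $\Psi'$ is positive and bounded, and that $\log\Psi'$ is Lipschitz with constant $C$. We show that the rule is then tame at every $\theta$, with $\phi_\theta=\phi$. The bound on $\Psi'$ gives (T1). Normalize $L_\theta=1$ and let $\mu:=\log\langle x,L\rangle$. Since $\langle x,L\rangle-1=\sum_{j\ne\theta}x_j(L_j-1)$, we have
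\[
|\mu|\le2\sum_{j\ne\theta}z_j|L_j-1|
\]
when $|z|$ and $|zL|$ are small. Put $\rho_i=1$ if $L_i=1$. Otherwise,
\[
\rho_i(z,L)=\frac{\int_0^{\log L_i}\Psi'(\xi-\mu)\,d\xi}{\int_0^{\log L_i}\Psi'(\xi)\,d\xi}\in\bigl[e^{-C|\mu|},e^{C|\mu|}\bigr].
\]
This gives (T2), and (T3) with $\nu=1$. The assumptions on $\Psi$ hold for $\phi(l)=l^\beta$, for linear underreaction, and for \eqref{eq:almost}. In these cases $\Psi'(\xi)$ equals $\beta$, $\lambda e^\xi/(1-\lambda+\lambda e^\xi)$, and $1+\eta\sin(\xi/\eta)$, respectively.

\medskip
\textit{Likelihood-ratio distortions.} The product $(x_1/x_0)\,\phi(L_1/L_0)$ never takes the form $0\cdot\infty$ when $\langle x,L\rangle>0$. Regularity and monotonicity therefore follow from the properties of $\phi$. Definition \ref{dfn:tame} holds with $\rho_i\equiv1$, $\phi_0(l)=\phi(l)$ and $\phi_1(l)=1/\phi(1/l)$, provided that these two functions grow at most polynomially. This is the case for both likelihood-ratio distortions considered in the text.

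\end{document}
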